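\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\def\S{{\mathbb S}}
\def\PP{{\mathcal P}}
\def\LL{{\mathcal L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Pois}{\mathcal{P}ois}
\newcommand{\Mag}{\mathcal{M}ag}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\bD}{\overline\Delta}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\pf}{\par\medskip\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}
\title[Cartier--Milnor--Moore theorems for Hopf operads]{Cartier--Milnor--Moore theorems for Hopf operads in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be a connected Hopf operad and $Q$ its operad of primitive elements. Livernet and Patras proved that $\PP$ is the twisted enveloping algebra of $Q$ when $\PP$ is cocommutative and contains a group-like associative product. We replace this product by a weak multiplication, subject to no associativity, and classify Hopf $\PP$-algebras by their primitive elements. Over any commutative ring, reduced cocommutative twisted Hopf $\PP$-algebras are equivalent to reduced twisted $Q$-algebras. Over any field, primitively generated Hopf $\PP$-algebras are equivalent to $Q$-algebras, equipped in characteristic $p$ with a single $p$-th power map. We also prove a Poincar\'e--Birkhoff--Witt theorem, valid over Dedekind domains, and show that our hypotheses on $\PP$ are necessary.
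\end{abstract}

\maketitle

\section*{Introduction}

Let $\PP$ be a Hopf operad, that is, an operad in coalgebras. Its algebras can be tensored, so one can speak of $\PP$-algebras with a compatible coproduct, the \emph{Hopf $\PP$-algebras}. They can be taken in modules over the ground ring $\kk$ or, more generally, in $\S$-modules, and are then called \emph{twisted}. Livernet and Patras \cite{LP} showed that if $\PP(0)=\kk$, then $\PP$ is a twisted Hopf algebra over itself, its primitive elements form a suboperad $Q$, and $Q$ acts on the primitive elements of every Hopf $\PP$-algebra. Their Cartier--Milnor--Moore theorem \cite[Theorem 4.2]{LP} assumes that $\PP$ is cocommutative and \emph{multiplicative}, meaning that it receives a morphism of Hopf operads from the associative operad $\As$. It says that $\PP$ is then the twisted enveloping algebra of $Q$, viewed as a twisted Lie algebra.

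One would like the whole $Q$-algebra structure on primitive elements to classify Hopf $\PP$-algebras. For $\PP=\As$ this is due to Milnor and Moore \cite{MM} over a field, with Jacobson's restricted Lie algebras in characteristic $p$, and to Stover \cite{St} for twisted algebras over any ring. The general results known to us for other operads are in characteristic zero. Shestakov and Umirbaev \cite{SU} and P\'erez-Izquierdo \cite{PI} treated non-associative bialgebras, whose primitive elements are Sabinin algebras; see also \cite{Ho,MP,PI2}. Loday's structure theorem \cite{Lo} applies to any type of generalized bialgebra for which a certain coalgebra map splits naturally. Outside the case of non-symmetric operads it needs characteristic zero, and the introduction of \cite{Lo} records the expectation of a version in characteristic $p$.

In this article we prove the classification in every characteristic and examine which operads admit it. We assume that $\PP$ is cocommutative and has a \emph{weak multiplication}: an element of $\PP(2)$ whose reduced coproduct is that of a product of two primitive elements. Over a field this condition is just $\PP(2)\neq0$ as soon as the bialgebra $\PP(1)$ has an antipode, for instance when $\PP(1)=\kk$.

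We begin with twisted algebras that are trivial in arity zero. Over any commutative ring, $\Prim$ is an equivalence from cocommutative Hopf $\PP$-algebras of this kind to $Q$-algebras (Theorem \ref{T-twisted}). This contains the theorems of Stover and of Livernet and Patras. Next comes a Poincar\'e--Birkhoff--Witt theorem for $Q$-algebras that are flat, or defined over a Dedekind domain or a $\mathbb Q$-algebra. Whatever the operad, its only obstruction is the identity $[x,x]=0$ (Theorem \ref{T-PBW}).

These two results lead to our main theorem, Theorem \ref{T-main}. Over a field of characteristic $p$, connected cocommutative Hopf $\PP$-algebras of height one, ordinary or twisted, are equivalent to \emph{restricted} $Q$-algebras. These are $Q$-algebras with one extra map $x\mapsto x^{[p]}$, subject to identities of Jacobson's type. In characteristic zero the words ``height one'' and ``restricted'' are omitted. That case, for $\PP(1)=\kk$ and finite-dimensional components, could also be obtained by combining Lemma \ref{L-weak} with Loday's theorem. As for $\As$, height one characterizes the primitively generated algebras, and we say nothing about larger heights.

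We then ask whether the hypotheses on $\PP$ can be dropped, and find that they cannot. Over a field, they are equivalent to the Poincar\'e--Birkhoff--Witt property of $\PP$. When $\PP(1)$ has an antipode, they are also equivalent to the Cartier--Milnor--Moore property (Theorem \ref{T-converse}). The last section treats the magmatic and Poisson operads, and compares restricted algebras with Fresse's divided power algebras.

\section{Hopf algebras over a Hopf operad}

The notions recalled in \ref{S-conv} come from \cite{LP}; for operads and their modules see \cite{Fr09}. Unless otherwise stated, $\kk$ is any commutative ring, and no flatness or finiteness is assumed.

\subsection{Conventions}\label{S-conv}

\subsubsection{$\S$-modules}
We view an $\S$-module $M$ as a functor on finite sets and bijections, and write $M(n)$ for its value on $[n]=\{1,\dots,n\}$. The tensor product and the plethysm are
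$$(M\hot N)(X)=\bigoplus_{S\sqcup T=X}M(S)\otimes N(T),\qquad M\circ N=\bigoplus_{r\ge0}M(r)\otimes_{S_r}N^{\hot r},$$
with units $\un$ and $I$. Ordinary modules are the $\S$-modules concentrated in arity $0$. We write $\Com=\bigoplus_{r\geq0}\Com_r$, where $\Com_r$ is the trivial representation in arity $r$. Thus $\Com_r\circ N$ is the $r$-th symmetric power of $N$.

\subsubsection{Hopf $\PP$-algebras}
Throughout, $\PP$ is a \emph{connected Hopf operad}: an operad in counital coalgebras $(\PP(n),\delta,\epsilon)$ with $\PP(0)=\kk1_0$ and $\epsilon(1_0)=1$. Its identity is $1_1$. We write $\delta(\mu)=\mu_{(1)}\otimes\mu_{(2)}$, omitting the sum, and call $\PP$ \emph{cocommutative} if $\delta$ is. The operation $\mu|_S$ is obtained by inserting $1_0$ in the inputs of $\mu$ outside $S$. In particular $\mu|_\emptyset=\epsilon(\mu)1_0$.

A twisted $\PP$-algebra is an algebra over $\PP$ in $\S$-modules. It has an element $1$, the value of $1_0$. The tensor product of two of them is a twisted $\PP$-algebra, with
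$$\mu(a_1\otimes b_1,\dots,a_n\otimes b_n)=\mu_{(1)}(a_1,\dots,a_n)\otimes\mu_{(2)}(b_1,\dots,b_n).$$
A \emph{twisted Hopf $\PP$-algebra} $H$ has in addition a coassociative coproduct $\Delta:H\to H\hot H$ and a counit $\epsilon:H\to\un$, both morphisms of $\PP$-algebras. The components of $\Delta$ are written $\Delta_{S,T}:H(S\sqcup T)\to H(S)\otimes H(T)$.

Let $\Delta^{[r]}:H\to H^{\hot r}$ be the iterated coproduct, with $\Delta^{[0]}=\epsilon$, and put $\bD^{[r]}=(\Id-1\epsilon)^{\otimes r}\Delta^{[r]}$. We call $H$ \emph{connected} if every element is killed by $\bD^{[r]}$ for large $r$, and \emph{reduced} if $H(0)=\kk1$. Its primitive part $\Prim H$ consists of the $x$ with $\Delta x=x\otimes1+1\otimes x$. It is \emph{primitively generated} if $\Prim H$ generates it as a $\PP$-algebra.

\subsubsection{The primitive operad}
The free algebra $\PP\circ V$ is a twisted Hopf $\PP$-algebra in which $V$ is primitive. For $\PP=\PP\circ I$ the coproduct is
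$$\Delta_{S,T}(\mu)=\mu_{(1)}|_S\otimes\mu_{(2)}|_T .$$
If $x_1,\dots,x_r$ are primitive elements of any $H$, expanding $\mu(\Delta x_1,\dots,\Delta x_r)$ gives the reciprocity law of \cite{LP}:
\begin{equation}\label{E-rec}
\Delta\,\mu(x_1,\dots,x_r)=\sum_{S\sqcup T=[r]}\mu_{(1)}|_S(x_S)\otimes\mu_{(2)}|_T(x_T).
\end{equation}
It follows that $Q=\Prim\PP$ is a suboperad of $\PP$, with $Q(0)=0$ and $Q(1)=\PP(1)$, and that $\Prim H$ is a twisted $Q$-algebra. It also follows that if $\Delta$ is cocommutative on $\PP$, for instance if $\delta$ is, then every primitively generated $H$ is cocommutative. A twisted $Q$-algebra $L$ is called \emph{reduced} if $L(0)=0$.

\subsubsection{Enveloping algebras}\label{S-env}
For a right $Q$-module $M$ and a twisted $Q$-algebra $L$, let $M\circ_QL$ be the coequalizer of the two maps $M\circ Q\circ L\rightrightarrows M\circ L$. The functor $-\circ_QL$ preserves colimits and sends a free module $N\circ Q$ to $N\circ L$.

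The \emph{enveloping algebra} of $L$ is $U(L)=\PP\circ_QL$. The two maps $\PP\circ(Q\circ L)\rightrightarrows\PP\circ L$ are morphisms of Hopf $\PP$-algebras with a common section, so the image of their difference is an ideal and a coideal. Hence $U(L)$ is a primitively generated twisted Hopf $\PP$-algebra, reduced if $L$ is. The functor $U$ is left adjoint both to $\Prim$ and to the forgetful functor from $\PP$-algebras to $Q$-algebras.

\subsection{Weak multiplications}

\subsubsection{Definition}
Let $f=\Delta_{\{1\},\{2\}}:\PP(2)\to\PP(1)\otimes\PP(1)$. A \emph{weak multiplication} is an element $m\in\PP(2)$ with $f(m)=1_1\otimes1_1$. Applying $\epsilon$ to one factor shows that $m(x,1)=m(1,x)=x$. We call $m$ \emph{normalized} if moreover
$$m_{(1)}\otimes m_{(2)}|_{\{2\}}=m\otimes1_1\quad\text{and}\quad m_{(1)}|_{\{2\}}\otimes m_{(2)}=1_1\otimes m .$$
We put $m_0=1_0$, $m_1=1_1$ and $m_r(x_1,\dots,x_r)=m(x_1,m_{r-1}(x_2,\dots,x_r))$.

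The product of a multiplicative operad is a normalized weak multiplication. In general $m$ need be neither associative nor group-like.

\subsubsection{Lemma}\label{L-weak}
{\it
\begin{enumerate}
\item[(i)] If $\PP(1)=\kk$, every $m\in\PP(2)$ with $\epsilon(m)=1$ is a normalized weak multiplication.
\item[(ii)] If $\Delta$ is cocommutative on $\PP(2)$, the bialgebra $\PP(1)$ has an antipode, and $\epsilon(\mu)=1$ for some $\mu\in\PP(2)$, then $\PP$ has a weak multiplication.
\item[(iii)] Over a field, a cocommutative $\PP$ with a weak multiplication has a normalized one.
\item[(iv)] If $m$ is normalized, then $\Delta_{S,T}(m_r)=m_{|S|}\otimes m_{|T|}$, where $S$ and $T$ are listed increasingly.
\end{enumerate}}

\pf (i) In this case $\mu|_{\{i\}}=\epsilon(\mu)1_1$ for all $\mu$.

(ii) Let $B=\PP(1)\otimes\PP(1)$, with antipode $s$. It acts on the right of $\PP(2)$ by composition, and $f$ is $B$-linear. Cocommutativity of $\Delta$ on $\PP(2)$ reads $\mu_{(1)}|_{\{1\}}\otimes\mu_{(2)}|_{\{2\}}=\mu_{(2)}|_{\{1\}}\otimes\mu_{(1)}|_{\{2\}}$, and this makes $f$ a morphism of coalgebras. So $m=\mu_{(1)}\cdot s(f(\mu_{(2)}))$ satisfies $f(m)=f(\mu)_{(1)}\,s(f(\mu)_{(2)})=1_1\otimes1_1$.

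(iii) Let $C\subset\PP(2)$ be a finite-dimensional subcoalgebra containing a weak multiplication. Then $D=f(C)$ contains the group-like element $g=1_1\otimes1_1$, and $D^*\subset C^*$ is an extension of finite-dimensional commutative algebras. Let $\mathfrak n\subset D^*$ be the kernel of evaluation at $g$. By lying over, $\mathfrak nC^*\neq C^*$. Choose $m\in C$ vanishing on $\mathfrak nC^*$ with $\epsilon(m)=1$. Then $m_{(1)}\otimes f(m_{(2)})=m\otimes g$. Applying counits and cocommutativity gives the three required identities.

(iv) We use induction on $r$. If $1\in S$, then
$$\Delta_{S,T}\,m(1_1,m_{r-1})=m_{(1)}(1_1,m_{|S|-1})\otimes m_{(2)}(1_0,m_{|T|})=m_{|S|}\otimes m_{|T|}.$$
The case $1\in T$ uses the second normalization identity in the same way. \epf

\subsubsection{Example}\label{Ex-C}
Let $C$ be a nonzero coalgebra over a field. Consider algebras with an element $1$ and binary operations depending linearly on $c\in C$, subject only to $c(x,1)=c(1,x)=\epsilon(c)x$. Their operad $\PP_C$ is a connected Hopf operad, with $\PP_C(1)=\kk$ and $\PP_C(2)=C\oplus C$. It has a weak multiplication, and it is cocommutative exactly when $C$ is. For $C=\kk$ it is the magmatic operad $\Mag$. If $C$ is dual to a proper finite extension of $\kk$, then $\PP_C(2)$ has no group-like element at all.

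\section{A twisted Cartier--Milnor--Moore theorem}

In Sections 2, 3 and 4, $\PP$ is cocommutative and $m$ is a weak multiplication.

\subsection{A projector onto primitive elements}
The projector below is an ordered product, as is Loday's universal idempotent \cite{Lo}. Ordering the set of labels makes it free of denominators, at the cost of equivariance.

\subsubsection{Proposition}\label{P-proj}
{\it Let $H$ be a reduced cocommutative twisted Hopf $\PP$-algebra, $L=\Prim H$, and $X$ a nonempty totally ordered finite set.
\begin{enumerate}
\item[(i)] There is a projector $e_X$ of $H(X)$ onto $L(X)$, natural in $H$. For every module $W$, the common kernel of the maps $\Delta_{S,T}\otimes W$ on $H(X)\otimes W$, for $S,T\ne\emptyset$, is $L(X)\otimes W$.
\item[(ii)] The operations $m_r$ induce an isomorphism
$$\bigoplus L(X_1)\otimes\dots\otimes L(X_r)\longrightarrow H(X),$$
the sum being over the partitions of $X$, with blocks numbered so that $\min X_1<\dots<\min X_r$.
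\end{enumerate}}

\pf We use induction on $|X|$. Let $a=\min X$. List the proper subsets of $X$ containing $a$ as $S_1,\dots,S_N$, by nondecreasing cardinality, and put $T_j=X\setminus S_j$. Write $\Delta_j=\Delta_{S_j,T_j}$ and $K_j=\bigcap_{i\le j}\Ker\Delta_i$. Then $K_0=H(X)$, and $K_N=L(X)$ by cocommutativity.

Let $x\in L(S_j)$ and $y\in H(T_j)$. The terms of $\Delta\,m(x,y)$ with the label $a$ in the left factor are
$$m_{(1)}(x,y')\otimes m_{(2)}(1,y''),\qquad\text{where }\Delta y=y'\otimes y''.$$
So $\Delta_i\,m(x,y)=0$ unless $S_j\subset S_i$, and in particular $m(x,y)\in K_{j-1}$. For $i=j$ only the term $1\otimes y$ of $\Delta y$ contributes, and
$$\Delta_j\,m(x,y)=f(m)(x\otimes y)=x\otimes y .$$

Conversely, let $h\in K_{j-1}$, and let $S_j=A\sqcup B$ with $a\in A$ and $B\ne\emptyset$. Since $A=S_i$ for some $i<j$, coassociativity gives
$$(\Delta_{A,B}\otimes\Id)\Delta_jh=(\Id\otimes\Delta_{B,T_j})\Delta_ih=0 .$$
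By cocommutativity and assertion (i) for $S_j$, we get $\Delta_jh\in L(S_j)\otimes H(T_j)$.

Thus $\Delta_j$ maps $K_{j-1}$ onto $L(S_j)\otimes H(T_j)$, with kernel $K_j$ and section $m$. In other words
$$K_{j-1}=K_j\oplus m\big(L(S_j)\otimes H(T_j)\big),$$
and $\Id-m\Delta_j$ projects $K_{j-1}$ onto $K_j$. Assertion (ii) follows from these decompositions and from (ii) for the sets $T_j$. The map
$$e_X=(\Id-m\Delta_N)\cdots(\Id-m\Delta_1)$$
is a natural projector onto $L(X)$. An element of $H(X)\otimes W$ killed by all the $\Delta_j\otimes W$ is fixed by $e_X\otimes W$, which completes (i). \epf

\subsection{The equivalence}

\subsubsection{Theorem}\label{T-twisted}
{\it Over any commutative ring, $\Prim$ and $U$ are inverse equivalences between reduced cocommutative twisted Hopf $\PP$-algebras and reduced twisted $Q$-algebras.}

\pf Let $V$ be an $\S$-module with $V(0)=0$. Then $(\PP\circ V)(X)$ is the direct sum, over the partitions $\pi$ of $X$, of the modules $\PP(\pi)\otimes\bigotimes_{B\in\pi}V(B)$. By \eqref{E-rec}, the coproduct keeps distinct partitions apart and acts on each summand through the coproduct of $\PP$. Proposition \ref{P-proj}(i) for $H=\PP$ therefore gives $\Prim(\PP\circ V)=Q\circ V$.

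Now let $L$ be a reduced twisted $Q$-algebra, and consider the coequalizer
$$\PP\circ(Q\circ L)\rightrightarrows\PP\circ L\to U(L).$$
Evaluate it on $X$ and take the images of $e_X$. A retract of a coequalizer diagram is a coequalizer diagram, so
$$Q\circ Q\circ L\rightrightarrows Q\circ L\to\Prim U(L)$$
is one. Hence the unit $L\to\Prim U(L)$ is an isomorphism. The counit $U(\Prim H)\to H$ then induces an isomorphism on primitive elements, and it is an isomorphism by Proposition \ref{P-proj}(ii). \epf

The passage from free algebras to arbitrary ones is the usual monadicity argument; compare \cite{DT}.

\subsubsection{Remark}
For $\PP=\As$ one has $Q=\Lie$ \cite{PR}, and we recover Stover's theorem. A cocommutative multiplicative operad is a reduced cocommutative twisted Hopf $\As$-algebra, so we also recover \cite[Theorem 4.2]{LP}.

\section{A Poincar\'e--Birkhoff--Witt theorem}

We now allow $L(0)\ne0$, so that ordinary algebras are included. In positive characteristic $\PP$ need not be a free right $Q$-module, even for $\PP=\As$, so the freeness criterion of Dotsenko and Tamaroff \cite{DT} does not apply. We show that $\PP$ has a filtration with free quotients, as is known for $\As$ \cite{Fr09}, and compute the resulting obstructions. This follows the idea of Higgins \cite{Hi}, who obtained the classical theorem from the vanishing of invariants of the underlying module.

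\subsection{A filtration of the operad}
Let $F_r\subset\PP$ be spanned by the elements $m_s(q_1,\dots,q_s)$ with $s\le r$ and $q_i\in Q$, with any labelling of the inputs. These are right $Q$-submodules. By Proposition \ref{P-proj}(ii) their union is $\PP$.

\subsubsection{Lemma}\label{L-filt}
{\it Any composite $\mu\in\PP(r)$ of copies of $m$, with its inputs in any order, lies in $m_r+F_{r-1}$. The operation $m_r$ induces an isomorphism of right $Q$-modules $\Com_r\circ Q\to F_r/F_{r-1}$.}

\pf Let $F'_r(X)\subset F_r(X)$ be the sum of the summands with at most $r$ blocks in Proposition \ref{P-proj}(ii), for $H=\PP$. Let $\beta:\PP(r)\to\PP(1)^{\otimes r}$ be the component of $\Delta^{[r]}$ indexed by $(\{1\},\dots,\{r\})$.

For $\alpha\in\PP(S)$ and $\alpha'\in\PP(T)$ we have $\Delta_{S,T}\,m(\alpha,\alpha')=\alpha\otimes\alpha'$. By induction and cocommutativity,
$$\beta\big(\mu(b_1,\dots,b_r)\big)=b_1\otimes\dots\otimes b_r\qquad(b_i\in\PP(1)).$$
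On the other hand $\beta$ kills $F'_{r-1}(r)$, by \eqref{E-rec}. So $\Ker\beta=F'_{r-1}(r)$, and this kernel contains $\mu-m_r$.

In particular the arguments of $m_r(q_1,\dots,q_r)$ can be permuted modulo $F_{r-1}$. By induction $F_r=F'_r$, which gives the isomorphism. \epf

\subsubsection{Definition}
The \emph{commutator} $[x,y]=m(x,y)-m(y,x)$ belongs to $Q(2)$, by cocommutativity. A twisted $Q$-algebra $L$ is \emph{alternating} if $[x,x]=0$ for all $x\in L(0)$. This is automatic if $2$ is invertible. It holds in every $\PP$-algebra.

\subsection{The obstructions}
Consider the following condition on an $\S$-module $L$:
\begin{equation}\label{E-hyp}
L(0)\text{ is flat,\quad or $\kk$ is a Dedekind domain,\quad or }\mathbb Q\subset\kk .
\end{equation}
We compute the homology of a group with coefficients in $M$ by the bar complex. Its $1$-chains are sums of symbols $[\sigma]\otimes w$, with boundary $\sigma w-w$. Its $1$-boundaries are spanned by the elements $[\sigma]\otimes\rho w-[\sigma\rho]\otimes w+[\rho]\otimes w$.

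\subsubsection{Lemma}\label{L-H1}
{\it Assume \eqref{E-hyp}, let $r\ge2$, and let $\tau$ be the transposition of $r-1$ and $r$. Then $H_1(S_r;L^{\hot r}(X))$ is spanned by the classes of the cycles
$$[\tau]\otimes(y_1\otimes\dots\otimes y_{r-2}\otimes x\otimes x),\qquad x\in L(0),\ y_i\in L.$$}

\pf If $\mathbb Q\subset\kk$ the homology vanishes. Otherwise, regard the assertion as a property of $L(0)$, the other components being fixed. It passes to filtered colimits and to direct summands. A flat module is a filtered colimit of free modules. A finitely generated module over a Dedekind domain is a direct sum of a projective module and of cyclic modules. So we may assume that $L(0)=\bigoplus_j\kk x_j$ is a direct sum of cyclic modules.

Then $L^{\hot r}(X)$ is a direct sum of modules $M_\alpha$. Here $\alpha$ is a sequence of length $r$ whose entries are indices $j$ or nonempty subsets of $X$, and the subsets partition $X$. The group $S_r$ permutes the summands. The stabilizer $G_\alpha$ is generated by the transpositions of equal entries, which are necessarily indices $j$. It acts trivially on $M_\alpha$, since the flip of $\kk x_j\otimes\kk x_j$ is the identity.

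By Shapiro's lemma, the homology is the sum over orbits of the groups $G_\alpha^{\rm ab}\otimes M_\alpha$. It is therefore spanned by classes of such transpositions. Conjugation acts trivially on homology and brings them to the stated form. \epf

\subsubsection{Theorem}\label{T-PBW}
{\it Let $L$ be a twisted $Q$-algebra satisfying \eqref{E-hyp}. Let $U_r\subset U(L)$ be spanned by the $m_s(x_1,\dots,x_s)$ with $s\le r$ and $x_i\in L$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is alternating;
\item[(b)] the map $L\to U(L)$ is injective;
\item[(c)] for all $r$, the operation $m_r$ induces an isomorphism $\Com_r\circ L\to U_r/U_{r-1}$.
\end{enumerate}}

\pf Clearly (c) implies (b), and (b) implies (a). Assume (a).

For $\sigma\in S_r$, Lemma \ref{L-filt} provides a morphism of right $Q$-modules
$$c_\sigma:Q^{\hot r}\to F_{r-1},\qquad c_\sigma(w)=m_r(\sigma w)-m_r(w).$$
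These satisfy $c_{\sigma\rho}=c_\sigma\rho+c_\rho$. Since $F_r/F_{r-1}$ is the module of coinvariants of $Q^{\hot r}$, we have an exact sequence of right $Q$-modules
$$\bigoplus_{\sigma\in S_r}Q^{\hot r}\longrightarrow F_{r-1}\oplus Q^{\hot r}\longrightarrow F_r\longrightarrow0 .$$
Its maps are $[\sigma]\otimes w\mapsto(-c_\sigma(w),\sigma w-w)$ and $(v,w)\mapsto v+m_r(w)$.

Apply the right exact functor $-\circ_QL$, which sends $Q^{\hot r}$ to $L^{\hot r}$, and put $E_r=F_r\circ_QL$. The kernel of $E_{r-1}\to E_r$ consists of the elements $\sum c_\sigma(w_\sigma)$ for which $\sum[\sigma]\otimes w_\sigma$ is a $1$-cycle with coefficients in $L^{\hot r}$. Boundaries give $0$, by the identity satisfied by $c_{\sigma\rho}$. We obtain an exact sequence
$$H_1(S_r;L^{\hot r})\stackrel{c}{\longrightarrow}E_{r-1}\longrightarrow E_r\longrightarrow\Com_r\circ L\longrightarrow0 .$$

For $r=1$ the homology is zero. For $r\geq 2$, the operation $m_r$ is obtained by inserting $m$ in the last input of $m_{r-1}$. So in $E_{r-1}$ we have
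$$c_\tau(y_1\otimes\dots\otimes y_{r-2}\otimes x\otimes x)=-m_{r-1}(y_1,\dots,y_{r-2},[x,x])=0 .$$
By Lemma \ref{L-H1}, $c=0$. Hence all the maps $E_{r-1}\to E_r$ are injective. As $U(L)$ is their colimit, $E_r=U_r$, and (c) follows. \epf

Some condition such as \eqref{E-hyp} is needed already for Lie algebras; see \cite{Hi}.

\section{A Cartier--Milnor--Moore theorem over any field}

In this section $\kk$ is a field of characteristic $p\ge0$. By Lemma \ref{L-weak}(iii) we may and do take $m$ normalized. For primitive elements $x_i$, Lemma \ref{L-weak}(iv) and \eqref{E-rec} give
\begin{equation}\label{E-unsh}
\Delta\,m_r(x_1,\dots,x_r)=\sum_{S\sqcup T=[r]}m_{|S|}(x_S)\otimes m_{|T|}(x_T).
\end{equation}
If $p>0$ and $x$ is an element of arity $0$ in a twisted $\PP$-algebra, we put
$$x^{[p]}=m_p(x,\dots,x).$$
By \eqref{E-unsh}, $x^{[p]}$ is primitive whenever $x$ is.

\subsection{Monomials in primitive elements}

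\subsubsection{Definition}
Given an $\S$-module $L$ and a finite set $X$, choose a basis of $L(S)$ for each $S\subset X$, and a total order on the union of these bases. A \emph{monomial} on $X$ is an expression $m_r(w_1,\dots,w_r)$, where $w_1\le\dots\le w_r$ are basis vectors, $w_i\in L(X_i)$ and $X=X_1\sqcup\dots\sqcup X_r$. Only vectors of arity $0$ can be repeated. The monomial is \emph{restricted} if $p=0$, or if no vector occurs $p$ times or more.

For $p>0$, a twisted Hopf $\PP$-algebra $H$ has \emph{height one} if $\varphi^{\otimes p}\Delta^{[p]}$ vanishes on $H(0)$ for every linear form $\varphi$ on $H(0)$ with $\varphi(1)=0$. For $p=0$ this condition is void. The next statement is an argument of \cite{MM}, adapted to non-associative bialgebras in characteristic zero in \cite{SU}.

\subsubsection{Proposition}\label{P-mon}
{\it Let $H$ be a twisted Hopf $\PP$-algebra and $L=\Prim H$. For any choice of ordered bases of $L$, the restricted monomials on $X$ are linearly independent in $H(X)$. The following are equivalent:
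\begin{enumerate}
\item[(a)] $H$ is primitively generated;
\item[(b)] $H$ is connected, cocommutative and of height one;
\item[(c)] the restricted monomials span $H(X)$ for all $X$.
\end{enumerate}}

\pf By \eqref{E-unsh}, $\bD^{[r]}$ kills the monomials of length less than $r$, and sends $m_r(w_1,\dots,w_r)$ to $\sum_{\sigma\in S_r}w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(r)}$. For a restricted monomial this is a nonzero multiple of the sum of the orbit of $w_1\otimes\dots\otimes w_r$. Linear independence follows. It is clear that (c) implies (a).

Assume (a). Then $H$ is spanned by the elements $\mu(x_1,\dots,x_r)$ with $x_i\in L$, and it is connected and cocommutative by \eqref{E-rec}. Let $p>0$ and $x_i\in L(0)$. The value of $\varphi^{\otimes p}\Delta^{[p]}$ on $\mu(x_1,\dots,x_r)$ is a sum over the ordered partitions of $[r]$ into $p$ nonempty blocks. Cyclic permutation of the blocks acts freely and preserves the terms. So the sum is $0$, and (b) holds.

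Assume (b), and let $h\in H(X)$ satisfy $\bD^{[r+1]}h=0$. If $r=0$, then $h$ is a multiple of $1$. Otherwise $t=\bD^{[r]}h$ lies in $L^{\hot r}(X)$ by coassociativity. It is symmetric, hence a combination of orbit sums. Suppose $0<p\le r$, and let $w$ be a basis vector of $L(0)$. Extend its coordinate function to a form $\varphi$ on $H(0)$ with $\varphi(1)=0$. Then
$$(\varphi^{\otimes p}\otimes\Id)\,t=(\varphi^{\otimes p}\Delta^{[p]}\otimes\bD^{[r-p]})\Delta h=0,$$
so no orbit occurring in $t$ repeats $w$ as many as $p$ times. In all cases we can therefore subtract from $h$ a combination of restricted monomials so that the difference is killed by $\bD^{[r]}$. Induction on $r$ gives (c). \epf

\subsubsection{Lemma}\label{L-primU}
{\it Let $L$ be an alternating twisted $Q$-algebra. If $p=0$, then $\Prim U(L)=L$. If $p>0$, a basis of $\Prim U(L)$ is obtained by adding to a basis of $L$ the iterated powers $w^{[p]^i}$, for $i\ge1$ and $w$ in the basis of $L(0)$.}

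\pf By Theorem \ref{T-PBW}, the monomials on $X$ form a basis of $U(L)(X)$. The coproduct \eqref{E-unsh} preserves the total multiplicity of each basis vector, so $\Prim U(L)$ is spanned by the primitive monomials. A monomial involving two distinct vectors is not primitive. For $r\geq1$, the monomial $m_r(w,\dots,w)$ is primitive exactly when $\binom ri=0$ for $0<i<r$, that is, when $r=1$ or when $p>0$ and $r$ is a power of $p$.

Finally, $w^{[p]^i}$ is primitive, and it is congruent to $m_{p^i}(w,\dots,w)$ modulo $U_{p^i-1}$ by Lemma \ref{L-filt}. So the change of basis is triangular. \epf

\subsection{Restricted algebras}
Here $p>0$. Let $\LL(V)$ be the free alternating twisted $Q$-algebra on an $\S$-module $V$. Every $\PP$-algebra is alternating, so $U(\LL(V))=\PP\circ V$. By Theorem \ref{T-PBW}, $\LL(V)$ identifies with the image of $Q\circ V$ in $\PP\circ V$.

\subsubsection{Jacobson identities}
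Let $V$ be a vector space with a basis of variables, and apply Lemma \ref{L-primU} to a multihomogeneous basis of $\LL(V)$. We see that a multihomogeneous primitive element of $\PP\circ V$ lies in $\LL(V)$, unless all its degrees are divisible by $p$. We also see that a primitive element of degree $p$ in a single variable $x$ is, modulo $\LL(V)$, a linear combination of elements $b(x)^{[p]}$ with $b\in Q(1)$. Hence the following identities hold in free $\PP$-algebras:
\begin{align}
(\lambda x)^{[p]}&=\lambda^px^{[p]}\qquad(\lambda\in\kk),\label{R1}\\
(x+y)^{[p]}&=x^{[p]}+y^{[p]}+\sum_{i=1}^{p-1}s_i(\underbrace{x,\dots,x}_{i},y,\dots,y),\label{R2}\\
q(x^{[p]},y_2,\dots,y_n)&=q^\sharp(x,\dots,x,y_2,\dots,y_n)\qquad(q\in Q(n),\ n\ge2),\label{R3}\\
b(x^{[p]})&=b^\sharp(x,\dots,x)+\sum_j\lambda_j\,b_j(x)^{[p]}\qquad(b\in Q(1)).\label{R4}
\end{align}
Here $s_i\in Q(p)$ and $q^\sharp\in Q(p+n-1)$, while $b^\sharp\in Q(p)$, $b_j\in Q(1)$ and $\lambda_j\in\kk$ depend on $b$. We fix a choice of all these elements. When $\PP(1)=\kk$, the last identity can be omitted.

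These identities hold in every twisted $\PP$-algebra, for $x$ and $y$ of arity $0$ and for $y_2,\dots,y_n$ of any arity. For \eqref{R3}, this is because it is an equality in the coinvariants of $\PP(p+n-1)$ under $S_p$.

\subsubsection{Definition}
A \emph{restricted} twisted $Q$-algebra is an alternating twisted $Q$-algebra $L$ with a map $x\mapsto x^{[p]}$ from $L(0)$ to itself satisfying \eqref{R1}--\eqref{R4}. We write $R(V)$ for the free one on $V$.

Every twisted $\PP$-algebra is a restricted $Q$-algebra, and $\Prim H$ is a restricted subalgebra of $H$. The forgetful functor from $\PP$-algebras has a left adjoint $u$. Explicitly, $u(L)$ is the quotient of $U(L)$ by the ideal generated by the elements $m_p(x,\dots,x)-x^{[p]}$, for $x\in L(0)$.

\subsubsection{Proposition}\label{P-free}
{\it The canonical map $R(V)\to\Prim(\PP\circ V)$ is an isomorphism.}

\pf Let $W_0$ be the image of $\LL(V)$ in $R(V)$. Let $W_{i+1}$ be spanned by $W_i$ and the $x^{[p]}$ with $x\in W_i(0)$.

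We check by induction that each $W_i$ is a $Q$-subalgebra. Apply an operation of arity at least $2$ to elements of $W_i$ and $p$-th powers of such elements. Identity \eqref{R3} removes the $p$-th powers one at a time, so the result lies in $W_i$. Operations of arity $1$ preserve $W_{i+1}$ by \eqref{R4}. It follows that the union of the $W_i$ is a restricted subalgebra, so it equals $R(V)$.

By \eqref{R1} and \eqref{R2}, $W_{i+1}$ is spanned by $W_i$ and the $p$-th powers of any spanning family of $W_i(0)$. Thus $R(V)$ is spanned by a basis of $\LL(V)$ and the iterated powers of its vectors of arity $0$. By Lemma \ref{L-primU}, this spanning family is mapped to a basis of $\Prim(\PP\circ V)$. \epf

So restricted algebras are the algebras over the monad $V\mapsto\Prim(\PP\circ V)$, and their category does not depend on the choices we made.

\subsection{The equivalence}

\subsubsection{Theorem}\label{T-main}
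{\it Let $\PP$ be a connected cocommutative Hopf operad with a weak multiplication, over a field of characteristic $p$.
\begin{enumerate}
\item[(i)] If $p=0$, then $\Prim$ and $U$ are inverse equivalences between connected cocommutative twisted Hopf $\PP$-algebras and twisted $Q$-algebras.
\item[(ii)] If $p>0$, then $\Prim$ and $u$ are inverse equivalences between connected cocommutative twisted Hopf $\PP$-algebras of height one and restricted twisted $Q$-algebras.
\end{enumerate}
In both cases the restricted monomials in the primitive elements form a basis, and the equivalence restricts to ordinary algebras.}

\pf By Proposition \ref{P-mon}, the Hopf algebras in question are the primitively generated ones, and they have the stated bases. It suffices to show that the unit of the adjunction is an isomorphism, for the counit then maps a basis to a basis. If $p=0$, this is Lemma \ref{L-primU}.

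Let $p>0$ and let $L$ be restricted. The canonical presentation $RR(L)\rightrightarrows R(L)\to L$ is a coequalizer, both of restricted algebras and of $\S$-modules. Applying the left adjoint $u$, we see that $u(L)$ is the coequalizer of two maps
$$d_0,d_1:H_1=\PP\circ R(L)\longrightarrow H_0=\PP\circ L .$$
They send generators to primitive elements and have a common section. As in \ref{S-env}, $u(L)$ is the cokernel of $d_0-d_1$ and is a primitively generated twisted Hopf $\PP$-algebra. Put $L_i=\Prim H_i$. By Proposition \ref{P-free}, the pair $L_1\rightrightarrows L_0$ is the canonical presentation of $L$. So $L=L_0/J$, where $J=(d_0-d_1)(L_1)$.

Fix $X$. For each $S\subset X$, choose a basis of $L_0(S)$ consisting of a basis $(j)$ of $J(S)$ and further vectors $(c)$. Because of the common section, the image of $(d_0,d_1):L_1\to L_0\oplus L_0$ consists of all the pairs that are congruent modulo $J$. Hence $L_1(S)$ has a basis made of four families $(z),(j'),(j''),(\tilde c)$, whose images under $(d_0,d_1)$ are
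$$(0,0),\qquad(j,0),\qquad(0,j),\qquad(c,c).$$
Order the basis vectors of $L_0$ with the $j$'s before the $c$'s. Order those of $L_1$ by $z<j'<j''<\tilde c$, with the induced order inside each of the last three families.

Now apply $d_0-d_1$ to a restricted monomial of $H_1(X)$. The result is $0$ if the monomial contains some $z$, or contains both some $j'$ and some $j''$, or contains only vectors $\tilde c$. Otherwise the result is, up to sign, a restricted monomial of $H_0(X)$ containing some $j$. Every such monomial arises in this way.

By Proposition \ref{P-mon} for $H_1$ and $H_0$, the restricted monomials in the $c$'s therefore form a basis of $u(L)(X)$. Since the $c$'s give a basis of $L$, the map $L\to\Prim u(L)$ is injective. It is also surjective. Otherwise we could extend the basis of $L$ to one of $\Prim u(L)$, and obtain a restricted monomial independent of a spanning family, contrary to Proposition \ref{P-mon}.

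Finally, all our functors preserve objects concentrated in arity $0$. \epf

\section{Necessity of the hypotheses}

In this section $\kk$ is a field and $\PP$ is an arbitrary connected Hopf operad. We use the fact that a morphism of reduced twisted Hopf $\PP$-algebras which is injective on primitive elements is injective. Indeed, a nonzero element of least arity in its kernel would be primitive.

\subsection{A converse theorem}

\subsubsection{Lemma}\label{L-coco}
{\it If $\PP$ has a weak multiplication $m$ and $\Delta$ is cocommutative on $\PP$, then $\delta$ is cocommutative.}

\pf For $\nu\in\PP(n)$, consider $h=\nu(m(x_1,y_1),\dots,m(x_n,y_n))$ in $\PP(X\sqcup Y)$, where the $x_i\in X$ and $y_i\in Y$ are distinct labels. Both mixed components of $\Delta m$ equal $1_1\otimes1_1$. So
$$\Delta_{X,Y}h=\nu_{(1)}(x)\otimes\nu_{(2)}(y),\qquad\Delta_{Y,X}h=\nu_{(1)}(y)\otimes\nu_{(2)}(x).$$
The flip exchanges these two tensors, whence $\nu_{(1)}\otimes\nu_{(2)}=\nu_{(2)}\otimes\nu_{(1)}$. \epf

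\subsubsection{Theorem}\label{T-converse}
{\it Consider the following properties.
\begin{enumerate}
\item[(a)] $\PP$ is cocommutative and has a weak multiplication.
\item[(b)] (Poincar\'e--Birkhoff--Witt.) $\Delta$ is cocommutative on $\PP$ and, for every $r$, $\bD^{[r]}$ maps $\Ker\bD^{[r+1]}$ onto the symmetric tensors of $Q^{\hot r}$.
\item[(c)] (Cartier--Milnor--Moore.) $\Prim$ is an equivalence from reduced cocommutative twisted Hopf $\PP$-algebras to reduced twisted $Q$-algebras.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent and imply {\rm(c)}. Conversely, {\rm(c)} implies {\rm(a)} provided that $\PP(1)$ has an antipode, or that either half of {\rm(a)} holds.

In particular, if $\PP(1)$ has an antipode, {\rm(c)} holds if and only if $\PP$ is cocommutative and $\PP(2)\ne0$.}

\pf Assume (a), and take $m$ normalized. Since $Q(0)=0$, the symmetric tensors of $Q^{\hot r}$ are spanned by the symmetrizations $\bD^{[r]}m_r(q_1,\dots,q_r)$. This gives (b), and (c) is Theorem \ref{T-twisted}. Assume (b). The case $r=2$ in arity $2$ provides a weak multiplication, and Lemma \ref{L-coco} gives (a).

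Now assume (c). There is a reduced cocommutative $H$ with $\Prim H\cong Q$. The induced morphism $\PP=U(Q)\to H$ is injective on primitive elements, hence injective. So $\Delta$ is cocommutative on $\PP$, and therefore on every $U(L)$. Being left adjoint to $\Prim$, the functor $U$ is its inverse. Thus every reduced cocommutative $H$ is primitively generated. By Lemma \ref{L-coco}, it only remains to find a weak multiplication.

The morphism $\epsilon:\PP\to\Com$ makes $\Com$ a twisted Hopf $\PP$-algebra with primitive part $I$. As it is primitively generated, $\epsilon$ is nonzero on $\PP(2)$. If $\PP(1)$ has an antipode, Lemma \ref{L-weak}(ii) applies.

If $\PP$ is cocommutative, the flip is a morphism of $\PP$-algebras. So $\PP\hot\PP$ is a reduced cocommutative twisted Hopf $\PP$-algebra, with primitive part $(Q\otimes1)\oplus(1\otimes Q)$. It is therefore generated by $1_1\otimes1$ and $1\otimes1_1$. In the subalgebra generated by these two elements, the component $\PP(\{1\})\otimes\PP(\{2\})$ is the image of $f$. Hence $f$ is onto, and a weak multiplication exists.

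The last assertion follows from Lemma \ref{L-weak}(ii), since the counit of a nonzero coalgebra is nonzero. \epf

\subsection{Non-cocommutative operads}
When $\PP$ is not cocommutative, one might hope to save the theorem by allowing non-cocommutative Hopf algebras. The next result shows that the unit of the adjunction already fails to be invertible. It applies to the operad $\PP_C$ of Example \ref{Ex-C} for every non-cocommutative $C$.

\subsubsection{Proposition}
{\it Assume that $\PP(1)=\kk$, that $\PP(2)\ne0$ and that $\PP$ is not cocommutative. View $I$ as the twisted $Q$-algebra $Q/Q_{\ge2}$. Then $\Prim U(I)$ is strictly larger than $I$.}

\pf We have $U(I)=\PP/J$, where $J$ is spanned by the $\mu(q_1,\dots,q_r)$ with $q_i\in Q$ and some $q_i$ of arity at least $2$. Suppose that $\Prim U(I)=I$. Then the morphism $U(I)\to\Com$ induced by $\epsilon$ is injective. So $\PP(n)=\kk m_n+J(n)$, where $m$ is given by Lemma \ref{L-weak}(i).

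We show by induction on $n$ that $\Delta$ is cocommutative on $\PP(n)$. On $m_n$ this is Lemma \ref{L-weak}(iv). On $J(n)$ it follows from \eqref{E-rec}, since $r<n$. Lemma \ref{L-coco} now shows that $\PP$ is cocommutative, a contradiction. \epf

\subsubsection{Example}
The proviso in Theorem \ref{T-converse} cannot be removed. Let $M$ be the algebra of $2\times2$ matrices. Let $\PP$ be the operad whose algebras are the sums $A=A_0\oplus A_1$, where $A_0$ is a unital commutative algebra and $A_1$ is a module over $A_0\otimes M$. Put $(A\otimes B)_0=A_0\otimes B_0$, and let $(A\otimes B)_1$ be the sum of the three other terms, with $M$ acting through the leftmost factor of index $1$. This makes $\PP$ a connected Hopf operad, which is not cocommutative.

Let $H$ be a reduced cocommutative twisted Hopf $\PP$-algebra. For $h\in H_1$, let $w$ be the component of $\Delta h$ in $H_1\hot H_1$. For $a\in M$, the corresponding component of $\Delta(ah)$ is $(a\otimes1)w$. Both tensors are symmetric, so $(a\otimes1)w=(1\otimes a)w$. It follows that $((ab-ba)\otimes1)w=0$ for all $a,b\in M$. Since some commutator in $M$ is invertible, $w=0$.

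Thus $H_1$ is a Hopf module over $H_0$, and $H_0=\Com\circ L_0$ by Theorem \ref{T-twisted} for $\Com$. The fundamental theorem of Hopf modules gives $H_1=H_0\hot L_1$. Here $L_0\oplus L_1=\Prim H$, and $L_1$ is an $M$-module. Conversely, every such pair $(L_0,L_1)$ defines an $H$, and $\PP$ itself corresponds to $L_0=I$ and $L_1=M$ in arity $1$. So $Q$ is the algebra $\kk\times M$ placed in arity $1$, and property (c) holds although (a) fails.

\section{The magmatic and Poisson operads}

For $\PP=\As$, identities \eqref{R1}--\eqref{R3} are Jacobson's, and Theorem \ref{T-main}(ii) for ordinary algebras is the theorem of Milnor and Moore on restricted Lie algebras. Fresse \cite{Fr00} interpreted these as Lie algebras with divided powers. We first determine a class of operads to which this interpretation extends.

\subsection{Divided powers}
For an $\S$-module $N$ and a vector space $V$, put $\Gamma N(V)=\bigoplus_n(N(n)\otimes V^{\otimes n})^{S_n}$. We use the following result of \cite[\S1.1]{Fr00}. If $N$ is an operad over a field with $N(0)=0$, then $\Gamma N$ is a monad, functorially in $N$, and the norm map $N\circ V\to\Gamma N(V)$ is a morphism of monads.

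\subsubsection{Corollary}\label{C-gamma}
{\it In Theorem \ref{T-main}(ii), assume that each $\PP(n)$ is a projective $\kk[S_n]$-module. Then ordinary restricted $Q$-algebras are the same as $\Gamma Q$-algebras. Hence primitively generated ordinary Hopf $\PP$-algebras are equivalent to $\Gamma Q$-algebras.}

\pf Let $\overline\PP$ be the part of $\PP$ of positive arity. Then $\Prim(\PP\circ V)$ is the kernel of the map $\overline\PP\circ V\to(\overline\PP\hot\overline\PP)\circ V$ induced by $\bD^{[2]}$. Both $\overline\PP$ and $\overline\PP\hot\overline\PP$ are projective in each arity, so their norm maps are isomorphisms. As invariants are left exact, the norm identifies this kernel with $\Gamma Q(V)$. By Proposition \ref{P-free}, $R$ and $\Gamma Q$ are then the same submonad of $\Gamma\overline\PP$. \epf

\subsection{The magmatic operad}
Hopf $\Mag$-algebras are the unital, not necessarily associative bialgebras. The operad $\Mag$ is not multiplicative, but all the results of Sections 2--4 apply to it.

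By Proposition \ref{P-proj}, its primitive operad over $\mathbb Z$ is a direct summand of $\Mag$ in each arity, and commutes with base change. Its ranks are $1,1,8,78,\dots$. It is an integral form of the operad of Sabinin algebras, which is the primitive operad in characteristic zero \cite{SU,PI}. Theorem \ref{T-PBW} embeds every alternating algebra over this integral form into a non-associative ring.

Theorem \ref{T-main} is the non-associative Milnor--Moore theorem in characteristic $p$, with $x^{[p]}=x(x(\cdots x))$. For example, if $p=2$ and $(x,y,z)=(xy)z-x(yz)$, then
\begin{gather*}
(x+y)^{[2]}=x^{[2]}+y^{[2]}+[x,y],\\
[x^{[2]},y]=[x,[x,y]]+(x,x,y)+(x,y,x)+(y,x,x).
\end{gather*}
Each $\Mag(n)$ is a free $\kk[S_n]$-module. So by Corollary \ref{C-gamma}, all divided power operations on Sabinin algebras are generated by the multilinear operations and this one power map.

\subsection{The Poisson operad}
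Let $\Pois$ have the Hopf structure of \cite[\S5]{LP}, and write $\{\,,\}$ for its bracket. The equality $\Prim\Pois=\Lie$, proved there in characteristic zero, holds over any ring. Indeed, the bracket of $\Lie$ extends to $\Com\circ\Lie$ by the Leibniz rule, so $\Lie$ embeds in $\Pois$. Its elements are primitive and their products span $\Pois$, so Proposition \ref{P-proj}(ii) gives the equality.

In characteristic $p$, the identities of a restricted algebra become
$$(\lambda x+y)^{[p]}=\lambda^px^{[p]}+y^{[p]},\qquad\{x^{[p]},y\}=0 .$$
Primitively generated Poisson Hopf algebras are thus classified by algebras over the operad $\Lie$ equipped with a $p$-semilinear map to their centre.

The operads $\As$ and $\Pois$ have the same primitive operad, but their restricted algebras obey different identities. The restricted structure therefore depends on $\PP$, and not only on $Q$. In particular Corollary \ref{C-gamma} needs a hypothesis such as projectivity: for $\PP=\Com$ the monad $\Gamma Q$ is the identity, whereas a restricted algebra is a vector space with a $p$-semilinear endomorphism.

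\end{document}
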